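\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\zero}{\hat 0}

\title{Modal chain decompositions of composition lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice $K(\kappa)$ consists of the compositions whose Ferrers diagrams fit inside that of a composition $\kappa$. B.~Sagan proved that it is rank-unimodal, and asked whether it can be partitioned into saturated chains which all meet a common rank. We show that this is possible for every $\kappa$, and that $K(\kappa)$ is strongly Sperner. For a rectangle with $k$ rows and $l$ columns we also locate the common rank. The value suggested by Sagan is correct except when $l=2$ and $k\geq 29$ is odd. Finally, we characterize the rooted trees for which the lattice of order ideals of every subdivision has such a partition.
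\end{abstract}

\maketitle

\section{Introduction}

A composition is a finite, possibly empty, sequence of positive integers. Compositions are partially ordered by inclusion of Ferrers diagrams:
\[ (a_1,\dots,a_i)\leq(b_1,\dots,b_j)\iff i\leq j \text{ and } a_h\leq b_h \text{ for all } 1\leq h\leq i. \]
The \emph{rank} of a composition is the sum of its parts. The compositions below a given $\kappa$ form a distributive lattice $K(\kappa)$. In particular, $K(l^k)$ consists of the compositions with at most $k$ parts, each of size at most $l$.

The analogous lattice of partitions inside a rectangle is rank-symmetric, rank-unimodal, and strongly Sperner \cite{St}, and K.~O'Hara explained its unimodality by splitting the underlying ranked set into symmetric chains \cite{O}. For other shapes, unimodality can fail \cite{Sn}. B.~Sagan proved V.~Vatter's conjecture that $K(l^k)$ is rank-unimodal, and observed that the same is true of every $K(\kappa)$ \cite{Sa}. Since these lattices are usually not rank-symmetric, he introduced the following substitute for a symmetric chain decomposition. A \emph{modal chain decomposition} of a ranked poset is a partition into saturated chains which all meet one fixed rank, called the \emph{modal rank}. In \cite[Section 3.3]{Sa} he asked whether $K(l^k)$, and more generally $K(\kappa)$, always has one. He described an inductive construction for $l=2$ which breaks down at $k=9$, and he suggested that the modal rank of $K(l^k)$ is $\lceil k(l+1)/2\rceil-1$. We know of no later progress on these questions.

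We answer both forms of Sagan's question affirmatively. Recall that a ranked poset is \emph{strongly Sperner} if, for every $h$, no union of $h$ antichains is larger than the union of the $h$ largest ranks.

\subsection*{Theorem A} For every composition $\kappa$, the lattice $K(\kappa)$ has a modal chain decomposition and is strongly Sperner. The same holds for every interval of $K(\kappa)$.

The suggested modal rank turns out to have one family of exceptions.

\subsection*{Theorem B} Let $k,l\geq1$ and $m=\lceil k(l+1)/2\rceil-1$. If $l=2$ and $k\geq29$ is odd, then every modal chain decomposition of $K(l^k)$ has modal rank $m-1$, and none has modal rank $m$. In all other cases there is one with modal rank $m$.

The cells of $\kappa$ form a rooted tree whose trunk is the first column and whose branches are the rows, and $K(\kappa)$ is the lattice of order ideals of this tree. In general, we regard a finite rooted tree $R$ as a poset with the root at the bottom, and we write $J(R)$ for its lattice of order ideals. A \emph{branch vertex} is a vertex with at least two children.

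\subsection*{Theorem C} The lattice $J(R')$ has a modal chain decomposition for every subdivision $R'$ of $R$ if and only if the branch vertices of $R$ are pairwise comparable.

The usual source of matchings between consecutive ranks is the normalized matching property, but this already fails for $K(2,2,2)$. We therefore cut $K(\kappa)$ into layers according to the number of parts. Each layer is a product of chains, and it is attached to the next layer along a face. The main point is that a layer still carries a fractional matching of the largest possible size after any prescribed fraction of that face has been used up. This reduces the problem to a matching problem on a weighted path.

In section \ref{towers}, we define a class of posets called towers, which contains every $K(\kappa)$, and we compare the rank numbers of their layers. In section \ref{mode}, we find the largest rank of $K(l^k)$. In section \ref{matchings}, we construct fractional matchings, first between the layers and then inside them. In section \ref{decomposition}, we combine these to decompose an arbitrary tower, and we deduce the three theorems above.

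\section{Towers and layers} \label{towers}

All posets will be finite and ranked, with a least element $\zero$ of rank zero. We write $P\lv r$ for the set of elements of rank $r$, which is empty if $r$ is out of range. A \emph{mode} of $P$ is an integer $r$ for which $|P\lv r|$ is maximal. For $A\subset P\lv r$, let $\nabla A$ be the set of elements which cover some element of $A$. The chain with $l$ elements is denoted by $C_l$.

The poset $P$ has the \emph{normalized matching property} if:
\[ \frac{|\nabla A|}{|P\lv{r+1}|}\geq\frac{|A|}{|P\lv r|} \]
whenever $A\subset P\lv r$ and both ranks are non-empty. We call $P$ \emph{admissible} if it has this property and its rank numbers are log-concave. Chains are admissible. We will use two classical facts.

(1) A product of admissible posets is admissible. This is due to Harper \cite{H} and to Hsieh and Kleitman \cite{HK}.

(2) The convolution of a unimodal sequence and a log-concave sequence without internal zeros, both non-negative and finitely supported, is unimodal \cite{KG}.

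Let $Q_0,\dots,Q_k$ be admissible posets. The \emph{tower} $T(Q_0,\dots,Q_k)$ is the set of sequences $(z_0,\dots,z_i)$ with $0\leq i\leq k$ and $z_h\in Q_h$, ordered by:
\[ (z_0,\dots,z_i)\leq(z'_0,\dots,z'_j)\iff i\leq j \text{ and } z_h\leq z'_h \text{ for all } 0\leq h\leq i. \]
A covering relation either replaces one entry by an element which covers it, or appends $\zero$ to the sequence. Hence the tower is ranked by:
\[ \rk(z_0,\dots,z_i)=i+\rk(z_0)+\dots+\rk(z_i). \]
For $\kappa=(\kappa_1,\dots,\kappa_k)$, the definitions give:
\[ K(\kappa)\simeq T(C_1,C_{\kappa_1},\dots,C_{\kappa_k}). \]

\subsection{Proposition} \label{unimodal} Every tower is rank-unimodal.

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $F_P(q)$ denote the rank generating function of $P$. Then:
\[ F_{T(Q_0,\dots,Q_k)}=F_{Q_0}\cdot\big(1+qF_{T(Q_1,\dots,Q_k)}\big). \]
The polynomial $F_{T(Q_1,\dots,Q_k)}$ is unimodal with constant term $1$, so the second factor is unimodal. Now apply fact (2).
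\end{proof}

For $K(\kappa)$, this is Sagan's argument \cite{Sa}.

The $i$-th \emph{layer} of $T=T(Q_0,\dots,Q_k)$ consists of the sequences $(z_0,\dots,z_i)$. It is a copy of the admissible poset:
\[ B_i=Q_0\times\dots\times Q_i, \]
with all ranks increased by $i$. Given an integer $r$, we put:
\[ x_i=|B_i\lv{r-i}| \quad\text{and}\quad y_i=|B_i\lv{r+1-i}|. \]
Thus $x_i$ and $y_i$ count the elements of the $i$-th layer in $T\lv r$ and $T\lv{r+1}$, respectively.

\subsection{Lemma} \label{layers} The following statements hold for every $r$.

(1) We have $x_{i-1}\leq y_i$ for $1\leq i\leq k$.

(2) If $|T\lv r|\leq|T\lv{r+1}|$, then $x_u+\dots+x_k\leq y_u+\dots+y_k$ for $0\leq u\leq k$.

(3) If $|T\lv r|\geq|T\lv{r+1}|$, then $x_0+\dots+x_v\geq y_0+\dots+y_v$ for $0\leq v\leq k$.

\begin{proof}
Appending $\zero$ is injective, which proves (1).

Put $\delta_i=y_i-x_i$. We claim that if $\delta_i>0$, then $\delta_j\geq0$ for all $j>i$. Indeed, the function $s\mapsto|B_i\lv s|$ is unimodal, so $\delta_i>0$ implies that it is non-decreasing on $s\leq r+1-i$. The corresponding function for $B_j$ is a sum of translates of it by non-negative integers. It is therefore non-decreasing on the same range, which contains $r-j$ and $r+1-j$. This proves the claim.

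In case (2), there is nothing to prove unless $\delta_j<0$ for some $j\geq u$. The claim then gives $\delta_i\leq0$ for all $i<u$, so:
\[ \delta_u+\dots+\delta_k\geq\delta_0+\dots+\delta_k\geq0. \]
In case (3), there is nothing to prove unless $\delta_i>0$ for some $i\leq v$. The claim then gives $\delta_j\geq0$ for all $j>v$, so:
\[ \delta_0+\dots+\delta_v\leq\delta_0+\dots+\delta_k\leq0. \qedhere \]
\end{proof}

\subsection{Remark} A tower need not have the normalized matching property. In $K(2,2,2)$, the elements of rank two are $(2)$ and $(1,1)$, and those of rank three are $(2,1)$, $(1,2)$, and $(1,1,1)$. The element $(2)$ is covered only by $(2,1)$.

\section{The mode of a rectangle} \label{mode}

Fix $l\geq2$. For $p\geq1$, consider the Laurent polynomial:
\[ \chi_p=\frac{z^p-z^{-p}}{z-z^{-1}}=z^{p-1}+z^{p-3}+\dots+z^{1-p}. \]
For $i\geq0$ and $p\in\mathbb Z$, let $\mu_i(p)$ be the coefficient of $z^p$ in $(z-z^{-1})\chi_l^i$. Then:
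\[ \mu_i(-p)=-\mu_i(p) \quad\text{and}\quad \chi_l^i=\sum_{p\geq1}\mu_i(p)\chi_p. \]
For $p\geq1$, the Clebsch--Gordan rule reads:
\begin{equation}\label{cg}
\mu_{i+1}(p)=\mu_i(|p-l|+1)+\mu_i(|p-l|+3)+\dots+\mu_i(p+l-1).
\end{equation}
The arguments on the right add up to $pl$. By induction, $\mu_i(p)\geq0$ for $p\geq1$.

\subsection{Lemma} \label{ratio} Let $i\geq0$ and $p>l$. If $1\leq p'\leq p$ and $p'\equiv p \pmod 2$, then:
\[ \frac{\mu_i(p')}{p'}\geq\frac{\mu_i(p)}{p}. \]

\begin{proof}
If $i\leq1$, then $\mu_i(p)=0$, so assume $i\geq2$. For $a\geq1$, define:
\[ E_a=a\chi_a+(a-2)\chi_{a-2}+\cdots, \]
where the sum runs over positive indices. We have:
\[ \chi_l^i=\sum_{a\geq1}\Big(\frac{\mu_i(a)}{a}-\frac{\mu_i(a+2)}{a+2}\Big)E_a, \]
so it suffices to show that $\chi_l^i$ lies in the convex cone spanned by the $E_a$.

Put $x=(z+z^{-1})/2$. Then $\chi_{a+1}$ is the Chebyshev polynomial $U_a(x)$. Applying $z\,d/dz$ to this identity, we find that:
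\[ E_a=\tfrac12U_a'(x)=C^{(2)}_{a-1}(x) \]
is a Gegenbauer polynomial. By Dougall's linearization formula \cite[Section 6.8]{AAR}, a product of two Gegenbauer polynomials with the same positive parameter is a non-negative combination of Gegenbauer polynomials with that parameter. Our cone is therefore closed under multiplication, and only the cases $i=2,3$ remain.

By \eqref{cg}, the non-zero values of $\mu_2$ on positive integers are $\mu_2(a)=1$ for $a=1,3,\dots,2l-1$. Similarly, $\mu_3(a)$ vanishes unless $a\equiv l\pmod2$, in which case:
\[ \mu_3(a)=\begin{cases} a & \text{if } 1\leq a\leq l,\\ (3l-a)/2 & \text{if } l\leq a\leq 3l,\\ 0 & \text{if } a\geq3l. \end{cases} \]
In both cases $\mu_i(a)/a\geq\mu_i(a+2)/(a+2)$ for all $a\geq1$.
\end{proof}

For $i\geq0$ and $p\geq1$, define:
\[ S_i(p)=\sum_{u=0}^i\mu_{i-u}\big(p+u(l+1)\big). \]

\subsection{Lemma} \label{tail} We have:
\[ S_i(p)\leq\frac{\mu_i(p)}{p}\Big(\frac{pl}{l-1}+\frac{l(l+1)}{(l-1)^2}\Big). \]
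The expression in parentheses equals $2p+6$ if $l=2$, and it is at most $3p/2+3$ if $l\geq3$.

\begin{proof}
For $i\geq1$, equation \eqref{cg} and Lemma \ref{ratio} give:
\[ \frac{\mu_i(p)}{p}\geq l\cdot\frac{\mu_{i-1}(p+l+1)}{p+l+1}. \]
Iterating, we see that the $u$-th term of $S_i(p)$ is at most $(p+u(l+1))\,l^{-u}\mu_i(p)/p$. Now sum over all $u\geq0$.
\end{proof}

\subsection{Proposition} \label{modeprop} Let $k,l\geq1$ and $m=\lceil k(l+1)/2\rceil-1$. If $l=2$ and $k\geq29$ is odd, then $m-1$ is the only mode of $K(l^k)$. Otherwise, $m$ is a mode of $K(l^k)$.

\begin{proof}
If $k=1$ or $l=1$, then $K(l^k)$ is a chain, so assume $k,l\geq2$. Let $c(n)$ be the number of elements of rank $n$. The number of those with exactly $i$ parts is the coefficient of $z^{i(l+1)-2n}$ in $\chi_l^i$. Hence $c(n)-c(n-1)=D(j)$, where:
\[ j=k(l+1)-2n+1 \quad\text{and}\quad D(j)=\sum_{t=0}^k\mu_{k-t}\big(j-t(l+1)\big). \]
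If $j\leq0$, then no term is positive. If $j=1$, then the first two terms cancel because $\mu_k(1)=\mu_{k-1}(l)$, and no other term is positive. Thus $c(n)\leq c(n-1)$ for all $n>m$. By Proposition \ref{unimodal}, $m$ is a mode as soon as $c(m)>c(m-1)$. The value $n=m$ corresponds to $j=3$ if $k(l+1)$ is even, and to $j=2$ otherwise. There are four cases.

(1) Suppose $l\geq3$ and $k(l+1)$ is even. Expanding $\mu_k(3)$ by \eqref{cg}, we get:
\[ D(3)=\mu_{k-1}(l)+\mu_{k-1}(l+2)-S_{k-2}(2l-1). \]
Put $\tau=\mu_{k-2}(2l-1)/(2l-1)$. By \eqref{cg} and Lemma \ref{ratio}, the first two terms are at least $l^2\tau$ and $(l^2-1)\tau$. By Lemma \ref{tail}, $S_{k-2}(2l-1)\leq(3l+3/2)\tau$. Hence $D(3)>0$ if $\tau>0$. If $\tau=0$, then $D(3)\geq\mu_{k-1}(l)=\mu_k(1)$. This is positive, since $\chi_1$ occurs in $\chi_l^2$, and also in $\chi_l^3$ when $l$ is odd.

(2) Suppose $l\geq4$ is even and $k$ is odd. In the same way:
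\begin{equation}\label{d2}
D(2)=\mu_{k-1}(l+1)-S_{k-2}(2l).
\end{equation}
Put $\tau=\mu_{k-2}(2l)/(2l)$. Then $\mu_{k-1}(l+1)\geq l(l+1)\tau$ and $S_{k-2}(2l)\leq3(l+1)\tau$, so $D(2)>0$ if $\tau>0$. If $\tau=0$, then $D(2)=\mu_{k-1}(l+1)$. This is positive, since $k-1\geq2$ is even and both $\chi_1$ and $\chi_{l+1}$ occur in $\chi_l^2$.

In the remaining cases $l=2$, and for $p\equiv i+1\pmod2$ we have:
\begin{equation}\label{ballot}
\mu_i(p)=\frac{p}{i+1}\binom{i+1}{(i+1-p)/2}.
\end{equation}

(3) Suppose $l=2$ and $k$ is even. For $k=2$, the rank numbers are $1,1,2,2,1$ and $m=2$. For $k\geq4$, write $\mu=\mu_{k-3}$. Then:
\begin{align*}
D(3)&=\mu_k(3)-\mu_{k-2}(3)-S_{k-3}(6)\\
&=2\mu(2)+2\mu(4)+\mu(6)-S_{k-3}(6)\\
&\geq2\big(\mu(2)+\mu(4)-\mu(6)\big)
\end{align*}
by Lemma \ref{tail}. This is positive, because \eqref{ballot} gives $\mu(2)/2>\mu(4)/4\geq\mu(6)/6$.

(4) Suppose $l=2$ and $k=2h+1$ with $h\geq1$. Equation \eqref{d2} still holds, and it simplifies to:
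\[ D(2)=\mu_{k-2}(2)-S_{k-3}(7)=\gamma_h-\sum_{t\geq3}e_{h,t}, \]
where, by \eqref{ballot}:
\[ \gamma_h=\frac1{h+1}\binom{2h}{h} \quad\text{and}\quad e_{h,t}=\frac{(3t-2)\,(2h+1-t)!}{(h+2-2t)!\,(h+t)!}, \]
with $e_{h,t}=0$ for $h<2t-2$. For $h\geq2t-2$, we have:
\[ \frac{e_{h+1,t}/\gamma_{h+1}}{e_{h,t}/\gamma_h}=\frac{(2h+3-t)(2h+2-t)(h+2)}{2(2h+1)(h+3-2t)(h+1+t)}. \]
The numerator exceeds the denominator by $3(t-1)\big((3t-2)h+2t-2\big)>0$. Therefore $D(2)/\gamma_h$ is a non-increasing function of $h$. For $h=13$:
\[ D(2)=742900-572033-144210-19019-1120-19=6499, \]
while for $h=14$:
\[ D(2)\leq2674440-2187185-600875<0. \]
It follows that $c(m)>c(m-1)$ for $k\leq27$, and $c(m)<c(m-1)$ for $k\geq29$. In the latter case, we write $\mu=\mu_{k-3}$ again and compute:
\begin{align*}
c(m-1)-c(m-2)=D(4)&=\mu_k(4)-S_{k-3}(5)\\
&\geq\mu(1)+3\mu(3)+3\mu(5)-\tfrac{16}{5}\mu(5).
\end{align*}
Here the terms with $t=1,2$ cancel, since $\mu_{k-1}(1)=\mu_{k-2}(2)$. By Lemma \ref{ratio}, the last line is at least $\mu(1)>0$. Unimodality now shows that $m-1$ is the only mode.
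\end{proof}

\section{Fractional matchings} \label{matchings}

Consider a finite bipartite graph with parts $X$ and $Y$ and with non-negative weights on its vertices. Given a non-negative function on the edges, the \emph{load} of a vertex is the sum of the values on the incident edges. The function is a \emph{fractional matching} if the load of each vertex is at most its weight, and it \emph{saturates} $X$ if equality holds on $X$.

We use the weighted form of Hall's theorem, which follows from the max-flow min-cut theorem \cite{FF}: a fractional matching saturating $X$ exists if and only if the weight of each $A\subset X$ is at most the weight of its neighborhood. If the graph is a path, then it is enough to test the sets of consecutive vertices of $X$, because the maximal such subsets of any $A$ have disjoint neighborhoods.

In particular, suppose that $P$ is admissible and that $P\lv r$ and $P\lv{r+1}$ are non-empty. Then there is a non-negative function on the covering relations between them with load $1/|P\lv r|$ at each element of $P\lv r$ and load $1/|P\lv{r+1}|$ at each element of $P\lv{r+1}$. We call it a \emph{normalized flow}.

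We first decide how much should be matched inside each layer of a tower, and how much between consecutive layers.

\subsection{Proposition} \label{path} Let $T$, $r$, $x_i$, and $y_i$ be as in section \ref{towers}. There exist non-negative numbers $g_0,\dots,g_k$ and $f_0,\dots,f_{k+1}$, with $f_0=f_{k+1}=0$, such that:
\[ g_i+f_{i+1}\leq x_i \quad\text{and}\quad g_i+f_i\leq y_i \quad\text{for } 0\leq i\leq k, \]
and:
\[ \sum_{i=0}^k(f_i+g_i)=\min\big(|T\lv r|,|T\lv{r+1}|\big). \]

\begin{proof}
Consider a path whose successive vertices have weights:
\[ y_0,\ x_0,\ y_1,\ x_1,\ \dots,\ y_k,\ x_k. \]
We need a fractional matching which saturates the lighter of its two parts. Its values on the successive edges will be $g_0,f_1,g_1,\dots,f_k,g_k$.

Suppose $|T\lv r|\leq|T\lv{r+1}|$. With $y_{k+1}=0$, Hall's condition is:
\[ x_u+\dots+x_v\leq y_u+\dots+y_{v+1} \quad\text{for } 0\leq u\leq v\leq k. \]
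This follows from Lemma \ref{layers}(1) if $v<k$, and from Lemma \ref{layers}(2) if $v=k$.

Suppose $|T\lv r|\geq|T\lv{r+1}|$, and put $x_{-1}=0$. For $0\leq u\leq v\leq k$, parts (3) and (1) of Lemma \ref{layers} give:
\[ \sum_{i=u}^vy_i\leq\sum_{i=0}^vx_i-\sum_{i=0}^{u-1}y_i\leq\sum_{i=0}^vx_i-\sum_{i=0}^{u-2}x_i=\sum_{i=u-1}^vx_i, \]
which is Hall's condition for the other part.
\end{proof}

The amount $f_i$ can enter the $i$-th layer only through the sequences ending in $\zero$, so a normalized flow of that layer might overload them. The next lemma shows that this can always be avoided. Its proof passes to a weighted quotient, in the manner of Harper \cite{H}.

\subsection{Lemma} \label{face} Let $B$ and $Q$ be admissible posets, let $s\in\mathbb Z$, and put:
\[ X=(B\times Q)\lv s,\quad Y=(B\times Q)\lv{s+1},\quad F=B\lv{s+1}\times\{\zero\}\subset Y. \]
Give weight $\alpha\geq0$ to the elements of $X$, weight $\beta\in[0,1]$ to the elements of $F$, and weight $1$ to the elements of $Y\setminus F$. If:
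\begin{equation}\label{total}
\alpha|X|\leq|Y|-(1-\beta)|F|,
\end{equation}
then the covering relations between $X$ and $Y$ carry a fractional matching which saturates $X$.

\begin{proof}
We may assume that $\alpha|X|>0$, so that $X$ and $Y$ are non-empty. Let $N$ be the top rank of $Q$, and put $q_j=|Q\lv j|$ and $b_j=|B\lv j|$. Divide $X$ and $Y$ into cells:
\[ X_j=B\lv{s-j}\times Q\lv j \quad\text{and}\quad Y_j=B\lv{s+1-j}\times Q\lv j. \]
Note that $Y_0=F$ and $Y_{N+1}=\emptyset$. Form the path:
\[ Y_0,\ X_0,\ Y_1,\ X_1,\ \dots,\ X_N,\ Y_{N+1}, \]
in which each cell has the total weight of its elements. We check Hall's condition for $X_u,\dots,X_v$, where $0\leq u\leq v\leq N$.

Suppose $u\geq1$, and let $A=X_u\cup\dots\cup X_v$. Then $\nabla A$ lies in $Y_u\cup\dots\cup Y_{v+1}$, all of whose elements have weight $1$. Since $B\times Q$ is admissible, \eqref{total} gives:
\[ |\nabla A|\geq\frac{|Y|}{|X|}\,|A|\geq\alpha|A|, \]
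as required.

Suppose $u=0$. The weight of $Y_0,\dots,Y_{v+1}$ minus the weight of $X_0,\dots,X_v$ is:
\[ H(v)=\beta b_{s+1}+\sum_{j=0}^v(q_{j+1}-\alpha q_j)\,b_{s-j}. \]
By log-concavity, $q_{j+1}/q_j$ is non-increasing for $0\leq j\leq N$. The summands are therefore non-negative up to some index and non-positive after it. Hence:
\[ H(v)\geq\min\big(H(-1),H(N)\big). \]
Now $H(-1)=\beta b_{s+1}\geq0$, and $H(N)\geq0$ is the hypothesis \eqref{total}.

We obtain a fractional matching of the path which saturates the cells $X_j$. An edge with a positive value $\phi$ joins two non-empty cells. If it joins $X_j$ to $Y_j$, we replace it by $\phi/q_j$ times a normalized flow from $B\lv{s-j}$ to $B\lv{s+1-j}$, once for each element of $Q\lv j$. If it joins $X_j$ to $Y_{j+1}$, we replace it by $\phi/b_{s-j}$ times a normalized flow from $Q\lv j$ to $Q\lv{j+1}$, once for each element of $B\lv{s-j}$. Either way, the load $\phi$ is spread evenly over each of the two cells. Since the weights are constant on cells, the result is a fractional matching which saturates $X$.
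\end{proof}

\section{The decomposition theorem} \label{decomposition}

It remains to assemble the matchings of the previous section.

\subsection{Theorem} \label{main} Let $T=T(Q_0,\dots,Q_k)$ be a tower.

(1) Between any two consecutive ranks of $T$, there is a matching by covering relations which uses every element of the smaller rank.

(2) For every mode $m$ of $T$, there is a modal chain decomposition of $T$ with modal rank $m$.

(3) $T$ is strongly Sperner.

\begin{proof}
(1) Fix $r$ and choose $f_i$ and $g_i$ as in Proposition \ref{path}. We define a function on the covering relations between $T\lv r$ and $T\lv{r+1}$, with the convention that $0/0=0$.

In layer $0$, we use $g_0$ times a normalized flow of $Q_0$, or the zero function if $g_0=0$. Now let $1\leq i\leq k$. We assign the value $f_i/x_{i-1}$ to each of the $x_{i-1}$ covering relations:
\[ (z_0,\dots,z_{i-1})<(z_0,\dots,z_{i-1},\zero). \]
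Inside layer $i$, we apply Lemma \ref{face} with:
\[ B=B_{i-1},\quad Q=Q_i,\quad s=r-i,\quad \alpha=\frac{g_i}{x_i},\quad \beta=1-\frac{f_i}{x_{i-1}}. \]
Here $|X|=x_i$, $|Y|=y_i$, and $|F|=x_{i-1}$, so \eqref{total} is the inequality $g_i\leq y_i-f_i$.

An element of $T\lv r$ in layer $i$ now has load $(g_i+f_{i+1})/x_i\leq1$. An element of $T\lv{r+1}$ in layer $0$ has load $g_0/y_0\leq1$. For $i\geq1$, an element of $T\lv{r+1}$ in layer $i$ has load at most $\beta+f_i/x_{i-1}=1$ if it lies in $F$, and at most $1$ otherwise.

We have constructed a fractional matching for the constant weight $1$. Its values add up to $\sum(f_i+g_i)$, so it saturates the smaller rank. That rank therefore satisfies Hall's condition, and the marriage theorem provides the matching.

(2) Choose a matching as in (1) for each $r$. By Proposition \ref{unimodal}, every element of rank less than $m$ is matched upward, and every element of rank greater than $m$ is matched downward. Regard the union of the matchings as a graph with vertex set $T$. Its components are saturated chains, and each of them meets rank $m$.

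(3) We use the relation between unions of antichains and products with a chain, as in \cite{Sk}. Let $A\subset T$ be a union of $h$ antichains. For $z\in A$, let $\ell(z)\in\{1,\dots,h\}$ be the largest size of a chain in $A$ with least element $z$. If $z<z'$ in $A$, then $\ell(z)>\ell(z')$. Hence the pairs $(z,\ell(z))$ form an antichain in:
\[ T\times C_h\simeq T(Q_0\times C_h,Q_1,\dots,Q_k). \]
This is again a tower. By (2), it is the union of as many chains as there are elements in its largest rank. That number is a sum of $h$ consecutive rank numbers of $T$, so $|A|$ is at most the sum of the $h$ largest rank numbers.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Let $\nu=(\nu_1,\dots,\nu_p)\leq\kappa=(\kappa_1,\dots,\kappa_k)$. Then:
\[ [\nu,\kappa]\simeq T\Big(\prod_{i=1}^pC_{\kappa_i-\nu_i+1},\ C_{\kappa_{p+1}},\dots,C_{\kappa_k}\Big). \]
So every interval of compositions is a tower, including $K(\kappa)$ itself, and Theorem A follows from Theorem \ref{main}. The modal rank of a modal chain decomposition is necessarily a mode. Hence Theorem B follows from Theorem \ref{main}(2) and Proposition \ref{modeprop}.
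\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that the branch vertices of $R$ are pairwise comparable. In any subdivision $R'$, they lie on a path $v_1<\dots<v_k$ starting at the root. The rest of $R'$ consists of chains attached to this path. Let $Q_i$ be the product of the lattices of order ideals of the chains attached at $v_i$. Then $Q_i$ is a product of chains, and:
\[ J(R')\simeq T(C_1,Q_1,\dots,Q_k). \]
So Theorem \ref{main} applies.

Conversely, let $u$ and $v$ be incomparable branch vertices, and let $N$ be the number of vertices of $R$. Take $L\geq N$ and $M=L^3$. Insert $M$ new vertices in each of the two edges joining $u$ and $v$ to their parents. Choose two children of $u$ and two children of $v$, and insert $L$ new vertices in each of the four corresponding edges. Call the result $R'$, and put $w(r)=|J(R')\lv r|$.

An order ideal of $R'$ is determined by its set of old vertices, together with the numbers:
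\[ 0\leq a,a'\leq M \quad\text{and}\quad 0\leq b_1,b_2,b_1',b_2'\leq L \]
of new vertices that it contains on the six edges, where primes refer to $v$. If $a<M$, then $b_1=b_2=0$, and likewise for $v$.

Counting the ideals whose old vertices are exactly those strictly below $u$ or strictly below $v$, we get $w(M)\geq M-N$. Next, count the ideals whose old vertices are exactly those weakly below $u$ or weakly below $v$. They have $a=a'=M$, and they have rank $2M+2L$ when $b_1+b_2+b_1'+b_2'$ takes a certain value between $L$ and $2L$. Since $C_{L+1}^4$ is rank-symmetric and rank-unimodal:
\[ w(2M+2L)\geq\binom{L+3}{3}. \]
Finally, fix a set of old vertices and count the ideals of rank $2M$. If $a,a'<M$, then $(M-a)+(M-a')$ is the number of old vertices, which leaves at most $N$ choices. If exactly one of $a,a'$ equals $M$, then there are at most $2(L+1)^2$ choices. If both do, then there is at most one. Therefore:
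\[ w(2M)\leq2^N\big(N+1+2(L+1)^2\big). \]
For large $L$, we obtain $w(M)>w(2M)<w(2M+2L)$. A poset with a modal chain decomposition is rank-unimodal, so $J(R')$ does not have one.
\end{proof}

\subsection{Remark} The conclusions of Theorem \ref{main} persist if covering relations are added while the ranks are kept fixed. They therefore also hold for the compositions inside a rectangle under the other orders mentioned in \cite[Section 3.3]{Sa}, such as the generalized subword order.

\subsection{Remark} The chains in Theorem \ref{main} come from the marriage theorem, and rank-unimodality is used to join the matchings together. Thus we do not obtain a closed rule for the chain through a given composition, or an independent proof of Proposition \ref{unimodal}. It would be interesting to find such a rule, even for $K(2^k)$.

\end{document}
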